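# The Scárdua–Seade center–saddle theorem: counterexamples and a short proof of the sharp version

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scárdua and Seade state that a closed oriented 3-manifold carrying a closed Bott–Morse foliation with sufficiently more centers than saddles is $S^3$, a lens space or $S^1\times S^2$. This statement is false, so it cannot be proved at full strength. In fact, every closed oriented 3-manifold carries a foliation satisfying its hypothesis. We determine exactly for which numbers of singular points and circles the statement is true. In all those cases we give a short proof of both of its conclusions, using one count in the leaf graph and one count of handles.

## 1. Results

### Setting

Let $M$ be a closed, connected, oriented smooth 3-manifold. Definitions follow [SS2], and all references to that paper are to its arXiv text.

A *Bott–Morse foliation* $\mathcal F$ is a smooth, transversely oriented, codimension-one foliation of $M\setminus S$, where $S$ is a finite disjoint union of points and circles. Near each point of $S$ there are coordinates in which $S=\{y=0\}$ and $\mathcal F$ is given by the levels of $\sum\pm y_j^2$. A component of $S$ is a *center* if this form is definite, and a *saddle* otherwise. A *separatrix* is a leaf containing part of the zero cone of a saddle. No leaf may be a separatrix of two different saddles, but self-connections are allowed.

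The foliation is *compact* if all its leaves are compact. It is *closed* if every non-compact leaf $L$ is a separatrix of a saddle $N$, with $\overline L=L\cup N$. This is the description of closed foliations given and used in [SS2, §2].

A saddle is *paired* with a center if it lies in the boundary of the center's basin, the region filled by the concentric leaves around the center. A *foliated surgery* changes $\mathcal F$ inside a compact connected region containing a saddle and centers paired with it. It leaves $\mathcal F$ unchanged near the boundary and produces another closed Bott–Morse foliation. It *preserves holonomy* if there is a family of arcs, transverse to both foliations and meeting every new leaf, on which both induce the same holonomy pseudogroup. See [SS2, Definitions 7.2 and 7.5].

Let $c_0,c_1$ be the numbers of point and circle centers, and $s_0,s_1$ the numbers of point and circle saddles. Call $(c_0,c_1,s_0,s_1)$ the *type* of $\mathcal F$, and put
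$$c=c_0+c_1,\qquad s=s_0+s_1,\qquad w=s_0+2s_1-c_0 .$$

### Previous results

Reeb [R1] treated foliations whose singularities are all point centers. For isolated singularities, Camacho and Scárdua [CS1, CS2], extending Wagneur [W], proved that $c>s$ forces $M\cong S^3$, without assuming closedness. Scárdua and Seade [SS1] treated compact Bott–Morse foliations. The main theorem of their sequel is the following.

**Claim** ([SS2, Theorem 9.1]). *Let $\mathcal F$ be a closed Bott–Morse foliation on $M$ such that*

> **(H)** *$c>2s$, or else $c>s$ and all components of $S$ have the same dimension.*

*Then:*

* **(i)** *foliated surgeries preserving holonomy turn $\mathcal F$ into a compact Bott–Morse foliation;*
* **(ii)** *$M$ is $S^3$, a lens space or $S^1\times S^2$.*

Their argument is a case analysis of center–saddle pairings. I know of no other argument and no published correction.

### What is new

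**Theorem A (the Claim is false).**

1. *The manifold $S^3/Q_8$ carries closed Bott–Morse foliations of types $(0,3,0,1)$ and $(0,2,0,1)$. Both satisfy (H), and for both of them (i) and (ii) fail.*
2. *If $M$ has a Heegaard splitting of genus $g\ge1$, it carries a closed Bott–Morse foliation of type $(2g-2,\,2g,\,0,\,2g-2)$ without self-connections. Thus every $M$ carries one with $c=2s+2$.*

**Theorem B (the correct count).** *Let $\mathcal F$ be a closed Bott–Morse foliation with $c>s_0+2s_1$, or equivalently $w<c_1$. Then $w$ is even and $M$ has a Heegaard splitting of genus $1+w/2$. If moreover $w\le0$, then (i) and (ii) hold.*

This genus bound is attained on every $M$, by Theorem A(2) and the height function on $S^3$.

**Theorem C (the exact range of the Claim).** *Let $\mathcal F$ be a closed Bott–Morse foliation satisfying (H).*

1. *If $c_1\le2$ and the type is not $(0,2,0,1)$, then (i) and (ii) hold.*
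2. *In every other case, some closed Bott–Morse foliation of the same type, on some closed connected oriented 3-manifold, violates (ii).*

No result of [SS1, SS2, CS1, CS2] is used. The main tools are elementary Morse theory and Reeb's local stability theorem [R2]: a compact leaf with trivial holonomy has arbitrarily small saturated neighborhoods foliated as products.

The leaf graph goes back to [R1]. Its relation to Heegaard genus for Morse functions is studied in [Mic]. Morse–Bott functions on Seifert manifolds, like those in §2, are familiar from integrable systems [FZ, MFS].

In §7 we also give a short proof of the other principal result of [SS2], the Partial Stability Theorem, which is true.

## 2. An explicit counterexample

*Proof of Theorem A(1).* Let $\Gamma\cong(\mathbb Z/2)^2$ be the group of diagonal matrices in $SO(3)$, and let $M=\Gamma\backslash SO(3)=S^3/Q_8$. Its fundamental group is the quaternion group, which is not cyclic. So (ii) fails.

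Taking the first column gives a $\Gamma$-equivariant circle bundle $p:SO(3)\to S^2$. If $q$ is a $\Gamma$-invariant Morse function on $S^2$, then $q\circ p$ descends to a Morse–Bott function on $M$. It has one critical circle for each $\Gamma$-orbit of critical points of $q$, with the same index. If there is only one orbit of saddles, its levels form a closed Bott–Morse foliation.

Take
$$q=(1-x^2)(1-y^2)=z^2+\tfrac14(1-z^2)^2\sin^2 2\theta ,$$
where $\theta$ is the longitude. By the first expression, the only critical points off the equator are the nondegenerate maxima $\pm e_3$. By the second, the critical points on the equator are the nondegenerate minima $\pm e_1,\pm e_2$ and the four nondegenerate saddles $(\pm1,\pm1,0)/\sqrt2$.

The extrema form three orbits and the saddles form one. This gives type $(0,3,0,1)$, which satisfies both alternatives in (H). Taking $q=x^2-y^2$ instead gives type $(0,2,0,1)$.

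Finally, $M$ has no compact Bott–Morse foliation. One with singularities would have $s=0$ and would imply (ii) by Theorem B, proved below. One without singularities would fiber $M$ over the circle, which is impossible because $\pi_1M$ is finite. So (i) fails too. ∎

The first example locates an error in [SS2]. Lemma 8.13 and Claim 8.14 there assert that the saddle and the two minima lie in an invariant solid torus containing no other singularity. That region is $\{q\circ p\le b\}$ with $\frac14<b<1$. Its complement is a solid torus, so it cannot be one itself. It consists of two solid tori glued along an annulus that winds twice around each.

## 3. The leaf graph

Let $\mathcal F$ be closed, with $S\ne\emptyset$. For a component $N$ of $S$, let $\Lambda_N$ be the union of $N$ and its finitely many separatrices. These sets are compact, connected and pairwise disjoint. Let $\Lambda$ be their union.

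**Lemma 1.**

* **(a)** *Each point of $\Lambda$ has a chart $U$ in which $\mathcal F$ is given by a function $f$, either a coordinate or a form $\sum\pm y_j^2$, with $U\cap\Lambda=f^{-1}(0)$.*
* **(b)** *Every leaf has trivial holonomy. Each component of $M\setminus\Lambda$ is a cylinder $L\times\mathbb R$ with compact leaves $L\times\{t\}$.*
* **(c)** *Each end of a cylinder accumulates on exactly one $\Lambda_N$, and its limit set contains $N$. The number $d(N)$ of ends accumulating on $\Lambda_N$ is $1$ for a center, at most $3$ for a point saddle, and at most $4$ for a circle saddle.*

*Proof.* A leaf is closed in $M\setminus S$, so it meets an open transversal in a closed countable set. If this set is non-empty, it has an isolated point by Baire's theorem, and then by holonomy all its points are isolated. So a leaf meets every compact transversal in a finite set.

(a) There are finitely many separatrices, so the statement follows at regular points. It is clear at centers. In a chart at a saddle, each component of a small non-zero level of $f$ crosses one of finitely many fixed short transversals through the zero cone. It therefore misses $\Lambda$, and it suffices to shrink the chart.

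(b) Let $h$ be the holonomy map of a loop. It is increasing and fixes $0$. If $h(x)\ne x$ for some small $x$, then iterating $h$ or $h^{-1}$ gives infinitely many points of one leaf between $0$ and $x$. This is impossible, so the holonomy is trivial.

All leaves in $M\setminus\Lambda$ are compact. By Reeb stability, each component of $M\setminus\Lambda$ fibers over a connected Hausdorff 1-manifold, with the leaves as fibers. The base is not a circle, since the component would then be open and closed in $M$.

(c) The limit set of an end is the intersection of the closures of its tails. It is non-empty, compact, connected and contained in $\Lambda$, so it lies in one $\Lambda_N$. Being closed and invariant, it meets $N$. Since $\mathcal F$ is locally a product along the connected set $N$, it contains $N$.

Fix $x\in N$ and a round ball $U$ about $x$ in a chart as in (a). The set $U\setminus f^{-1}(0)$ has $1$, $3$ or $4$ components in the three cases. Each component $Q$ lies in one cylinder, and $|t|\to\infty$ as we approach $x$ in $Q$. Since $Q$ meets every smaller concentric ball in a connected set, it determines a single end. Every end accumulating at $x$ arises in this way. ∎

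Choose $t$ to increase in the positive transverse direction. Let $B_N(a)$ be the union of $\Lambda_N$ with the tails $|t|\ge a$ of the ends accumulating on it. These are compact saturated neighborhoods that shrink to $\Lambda_N$ as $a\to\infty$.

For a center and large $a$, the set $B_N(a)$ is locally $\{|f|\le\varepsilon\}$, so it is a tubular neighborhood. The basin of the center is swept out by its one cylinder.

Define a finite connected graph $G$ with one vertex for each $N$ and one edge for each cylinder. It is the dual graph of $M$ cut along the leaves $t=0$. By Lemma 1(c),
$$2b_1(G)-2=\sum_N\bigl(d(N)-2\bigr)\le s_0+2s_1-c .$$
Therefore
$$c>s_0+2s_1\quad\Longrightarrow\quad G\text{ is a tree.}\tag{1}$$

Assign weights to the vertices as follows.

| | point center | circle center | point saddle | circle saddle |
|---|---|---|---|---|
| weight | $-1$ | $0$ | $1$ | $2$ |

Write $w(\cdot)$ for the total weight in a region or subgraph, so that $w(M)=w$. Each weight is at least $d(N)-2$, and exceeds it by one for a circle center. Suppose $G$ is a tree and $T$ is a subtree with $k$ edges leaving it. Then $\sum_{N\in T}(d(N)-2)=k-2$, so
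$$w(T)\ge k-2+c_1(T),\tag{2}$$
where $c_1(T)$ counts the circle centers in $T$.

## 4. Counting handles

Suppose $G$ is a tree. Then every compact leaf separates $M$. Call the closure of either side a *branch*.

**Lemma 2.** *Suppose $G$ is a tree. Then $w$ is even and $M$ has a Heegaard splitting of genus $1+w/2$. A branch $R$ with $w(R)\le0$ is either a ball with $w(R)=-1$ or a solid torus with $w(R)=0$.*

*Proof.* Let $R$ be $M$ or a branch.

**Step 1: a Morse–Bott function with critical set $S$.** Cover $\Lambda$ by finitely many charts $(U_i,f_i)$ as in Lemma 1(a), disjoint from $\partial R$. Fix a metric and let $\nu$ be the positive unit normal of $\mathcal F$. Since $U_i\setminus S$ is connected, we may choose signs so that $\nu f_i=|df_i|$.

Take $\rho_i\ge0$ compactly supported in $U_i$, with $\sum\rho_i=1$ near $\Lambda$, and put $\psi=\sum\rho_if_i$. Then
$$\nu\psi=\sum\rho_i\,|df_i|+\sum f_i\,\nu\rho_i .$$
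On $\Lambda\setminus S$, the first sum is positive and the second vanishes. Near $S$, let $r$ be the distance to $S$. The first sum is at least a positive constant times $r$, and the second is $O(r^2)$. Hence $\nu\psi>0$ on $W\setminus S$ for some open set $W\supset\Lambda$.

Moreover, $d\psi=0$ on $S$ and $|d\psi|\ge\mathrm{const}\cdot r$ near $S$. So the components of $S$ are nondegenerate critical manifolds of $\psi$. Near a center all the $f_i$ have the same sign, so $\psi$ has an extremum there. At a saddle $\psi$ vanishes on the separatrices, so its normal Hessian is indefinite.

Choose a compactly supported function $\beta\ge0$ on $\mathbb R$ with $\beta(t)>0$ at all points of the compact set $M\setminus W$. Consider the closed form equal to $\beta(t)\,dt$ on each cylinder and to zero near $\Lambda$. Since $G$ is a tree, this form has a primitive $\phi$.

For a large constant $C$, the function $F=\psi+C\phi$ satisfies $\nu F>0$ on $M\setminus S$. It differs from $\psi$ by a constant near each component of $S$.

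If $R$ is a branch, then $F$ depends only on $t$ near $\partial R$. Change its sign if necessary so that it increases outward. By making it steeper in a collar, arrange that $\partial R$ is the top level of $F|_R$.

**Step 2: the count.** A standard small perturbation replaces a critical circle of normal index $\lambda$ by two nondegenerate critical points, of indices $\lambda$ and $\lambda+1$; see for example [FS, Proposition 5]. We obtain a handle decomposition of $R$, with $h_i$ handles of index $i$. Checking the four kinds of singularity gives
$$h_1+h_2-h_0-h_3=w(R).\tag{3}$$

Order the handles by index. Since $R$ is connected, all but one of the 0-handles cancel against 1-handles. Dually, the 3-handles cancel against 2-handles: all of them if $R$ is a branch, and all but one if $R=M$. See [Mil, §§4 and 8]. These cancellations preserve (3).

If $R=M$, we now have a Heegaard splitting of genus $h_1=h_2=1+w/2$.

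If $R$ is a branch, then $h_1+h_2=1+w(R)$. Since $\partial R$ is connected,
$$1-h_1+h_2=\chi(R)=\tfrac12\chi(\partial R)\le1,$$
so $h_2\le h_1$. When $w(R)\le0$, this forces $h_2=0$ and $h_1=1+w(R)\in\{0,1\}$. As $R$ is orientable, it is a ball or a solid torus accordingly. ∎

## 5. The corrected theorem

*Proof of Theorem B.* By (1), $G$ is a tree, and Lemma 2 gives the first assertion. Now assume $w\le0$. Then $M$ has Heegaard genus at most one, which is (ii).

We prove (i) by induction on $s$. If $s=0$, the foliation is already compact. Otherwise we first find a branch $R$ that contains exactly one saddle and has $w(R)\le0$.

* If $s=1$, cut off one center, choosing a circle if there is one, and let $R$ be the rest of $M$. If $c_1>0$, then $w(R)=w\le0$. If $c_1=0$, then $w<c_1$ gives $w(R)=w+1\le0$.
* If $s\ge2$, the saddles span a subtree of $G$ with at least two terminal vertices. Two of these, each taken with its adjacent centers, give disjoint branches $R_1,R_2$. The remaining vertices, if any, form a subtree with two edges leaving it. By (2), $w(R_1)+w(R_2)\le w\le0$. So one of the two branches works.

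Saddles have positive weight, so $R$ contains a center. Every center in $R$ is adjacent to the saddle, and hence is paired with it by Lemma 1(c).

By Lemma 2, $R$ is $D^3$ or $S^1\times D^2$. By uniqueness of collars, choose this identification so that the leaves near $\partial R$ are concentric. Replace $\mathcal F|_R$ by the concentric foliation with a single center. Since $R$ is saturated, the result is a closed Bott–Morse foliation. This is a foliated surgery that removes one saddle.

The new center has weight $w(R)$, so $w$ is unchanged. If $R$ contained a circle center, then $w(R)\ge0$ by (2), and the new center is again a circle. Thus the conditions $w\le0$ and $w<c_1$ both persist.

It remains to check that the surgery preserves holonomy. Let $\tau$ be a radius of the new foliation, from $\partial R$ to its center. An isotopy fixed near $\partial R$ shrinks $\tau$ along itself into an initial segment. We can therefore choose the identification above so that $\tau$ lies in a product collar of the old foliation and is transverse to it. Then $\tau$ meets each new leaf in $R$ once, and each old leaf at most once.

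Delete the singular endpoint of $\tau$, prolong it slightly across $\partial R$, and add transversals in $M\setminus R$ meeting all the leaves there. Outside the saturated set $R$ the two foliations coincide. At points of $\tau\cap R$, both induce only identity germs, by Lemma 1(b). So they induce the same pseudogroup on this family of arcs. ∎

*Proof of Theorem C(1).* We check that $c>s_0+2s_1$. This is immediate if $c>2s$, or if $c>s$ and all singularities are points. If all are circles, then $s<c\le2$, and excluding type $(0,2,0,1)$ leaves $s=0$.

Hence $w<c_1\le2$. By Theorem B, $w$ is even. So $w\le0$, and (i) and (ii) follow. ∎

## 6. Sharpness

*Proof of Theorem C(2).* Type $(0,2,0,1)$ is covered by Theorem A(1), so assume $c_1\ge3$.

Remove the interiors of saturated tubular neighborhoods of three circle centers, obtaining a manifold $X$. Any Dehn filling $M'$ of $X$ carries a closed Bott–Morse foliation of the same type: foliate the new solid tori concentrically. We choose the filling so that $\pi_1M'$ is not cyclic.

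Use homology with $\mathbb Z/2$ coefficients. Write $H_1(\partial X)=V_1\oplus V_2\oplus V_3$, with one plane for each boundary torus. By Poincaré–Lefschetz duality, the kernel $K$ of $H_1(\partial X)\to H_1(X)$ has dimension $3$, and the intersection form vanishes on it.

Since $\dim K>\dim V_i$, for each $i$ we can choose a non-zero vector of $K$ whose $i$th component is zero. These three vectors cannot all be equal. After renumbering, $K$ therefore contains two distinct non-zero vectors
$$u=(0,u_2,u_3),\qquad v=(v_1,0,v_3).$$
They are linearly independent, because the field is $\mathbb Z/2$.

From $0=u\cdot v=u_3\cdot v_3$, the vectors $u_3$ and $v_3$ lie in a common line $\ell_3\subset V_3$. Choose lines $\ell_1\ni v_1$ and $\ell_2\ni u_2$, and put $P=\ell_1\oplus\ell_2\oplus\ell_3$. Then $u,v\in K\cap P$, so $\dim(K+P)\le4$.

Each $\ell_i$ is generated by the class of a simple closed curve. Fill along these three curves. Then $H_1(M')$ contains $H_1(\partial X)/(K+P)$, which has dimension at least $2$. Hence $\pi_1M'$ is not cyclic. ∎

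*Proof of Theorem A(2).* We adapt [SS2, Example 2.9], using circle saddles in place of point saddles. By induction on $g$, we give the genus $g$ handlebody $H_g$ a foliation of type $(g-1,g,0,g-1)$ that is a product near the boundary leaf. Gluing two such handlebodies then proves the theorem.

For $g=1$, use concentric tori. For $g>1$, take in $\mathbb R^3$ a handlebody $A_1$ of genus $g-1$ and a solid torus $A_2$ that overlap slightly, as two round balls do. Thus their boundaries meet transversally in one circle $N$, and $A_1\cap A_2$ is a lens-shaped ball.

Let $\alpha_i$ be a regular defining function for $\partial A_i$, constant near infinity. For small $\varepsilon$, the set
$$Y=\{|\alpha_1\alpha_2|\le\varepsilon\}$$
is a regular neighborhood of $\partial A_1\cup\partial A_2$. The critical set of $\alpha_1\alpha_2$ in $Y$ is $N$. It is a nondegenerate saddle circle, since $\alpha_1,\alpha_2$ are normal coordinates along it. Its separatrices are the four components of $(\partial A_1\cup\partial A_2)\setminus N$, so it has no self-connection.

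The bounded components of $\mathbb R^3\setminus Y$ are shrunken copies of $A_1\setminus A_2$, $A_2\setminus A_1$ and $A_1\cap A_2$. Their closures are $H_{g-1}$, a solid torus and a ball. Their union with $Y$ is a regular neighborhood of $A_1\cup A_2$, and hence is $H_g$.

Foliate $Y$ by the levels of $\alpha_1\alpha_2$, the copy of $H_{g-1}$ by induction, and the other two pieces concentrically. Each piece meets $Y$ along a single leaf, so collars and transverse orientations can be matched. This adds one point center, one circle center and one circle saddle, as required. ∎

## 7. Partial stability

The dimension entered Lemma 1 only through the numerical bounds on $d(N)$. The lemma therefore also gives the Partial Stability Theorem [SS2, Theorem 6.3], in every dimension and with no hypothesis on basins.

**Proposition 3.** *Let $N$ be a saddle of a closed Bott–Morse foliation on a closed manifold of any dimension. Let $V$ be a compact neighborhood of $N$ whose boundary is smooth and transverse to $\mathcal F$ near $\Lambda_N$, such as a distinguished neighborhood of [SS2]. Let $K$ be a component of $\Lambda_N\setminus\operatorname{int}V$.*

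*For large $a$, the component of $B_N(a)\setminus\operatorname{int}V$ containing $K$ is a product $K\times I$ whose slices lie in pairwise distinct leaves. In particular, every leaf that meets it does so in a copy of $K$.*

*Proof.* Take a positively transverse vector field tangent to $\partial V$ near $K$. The set $K$ is compact and lies in a leaf with trivial holonomy. Lifting paths in $K$ to nearby leaves along the flow lines therefore gives a product neighborhood $K\times(-\varepsilon,\varepsilon)$ in $M\setminus\operatorname{int}V$, with slices contained in leaves. By Lemma 1(a), we may assume that only the middle slice meets $\Lambda$.

On each half of the product, $t$ is a strictly increasing function of the second coordinate $u$. It tends to $-\infty$ as $u\downarrow0$ and to $+\infty$ as $u\uparrow0$. So for large $a$, the slices lying in $B_N(a)$ form a closed interval about $u=0$ and belong to distinct leaves. ∎

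**Remark.** The function $F$ in Lemma 2 is not claimed to be constant on leaves. Contrary to [SS2, Theorem 3.2(2)], a Bott–Morse function defining $\mathcal F$ need not exist even near $\Lambda_N$.

To see this, take $f=e^\theta z\sin\theta$ on $S^2\times\mathbb R$. The map $(x,y,z,\theta)\mapsto(x,-y,-z,\theta+\pi)$ multiplies $f$ by $e^\pi$. So the levels of $f$ descend to a closed Bott–Morse foliation of type $(2,0,0,1)$ on the quotient.

The lift $\Phi$ of a smooth first integral satisfies $\partial_z\Phi=\lambda e^\theta\sin\theta$ along $\{z=0\}$. Here $\lambda$ is constant on each separatrix, and smoothness across the saddle circles makes it constant everywhere. Since $|\partial_z\Phi|$ is invariant under the map above, $\lambda=0$. Thus $\Phi$ is critical along a whole separatrix.
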